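\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\var}{\operatorname{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{All inequalities for the variances of Pitman estimators\\ under convolution and change of sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Given $N$ populations, consider the variances of the Pitman estimators of location for all their convolutions and for all sample sizes up to $M$. We determine the closure of the set of such arrays for every $N$ and $M$. It is a convex cone described by one semidefinite condition, and every point of its relative interior is attained by finitely supported populations. As a consequence, the convolution inequality of Kagan, Yu, Barron and Madiman is replaced by an explicit bound that is optimal given the same Pitman variances and the variances of the populations. For three populations we find an inequality linking two sample sizes. It improves by an unbounded factor on all inequalities for a single sample size combined with monotonicity in the sample size. For two populations, and for the convolution powers of one population, the known inequalities are shown to be the only ones.
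\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper finds all the inequalities between variances of Pitman estimators built from convolutions of given populations, for any finite set of sample sizes taken together.

Let $(x_1,\ldots,x_n)$ be a sample from $F(x-\theta)$, $\theta\in\R$. Expectations are taken at $\theta=0$, and $\partial x=(x_2-x_1,\ldots,x_n-x_1)$ is the vector of residuals. If some equivariant estimator $\tau$ has a finite second moment, the Pitman estimator is
\begin{equation}
t_n=\tau-E(\tau\mid\partial x). \label{eq:pitman}
\end{equation}
It does not depend on $\tau$, has mean zero, and can be taken symmetric in the observations. If there is no such $\tau$ we put $\var(t_n)=\infty$.

Fix distributions $F_1,\ldots,F_N$. For a nonempty $s\subset[N]=\{1,\ldots,N\}$, let $F_s$ be the convolution of the $F_k$, $k\in s$. Let $t_{s,n}$ be the Pitman estimator from a sample of size $n$ from $F_s(x-\theta)$, and put
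\[
u(s,n)=n\var(t_{s,n}).
\]
The main theorem of Kagan, Yu, Barron and Madiman \cite{KYBM} says that, for populations with finite variances and $1\le m\le N$,
\begin{equation}
u([N],n)\ \ge\ \binom{N-1}{m-1}^{-1}\sum_{|s|=m}u(s,n). \label{eq:kybm}
\end{equation}
They also proved that
\begin{equation}
u(s,n)\ge u(s,n+1). \label{eq:mono}
\end{equation}

In Section~\ref{sec:gram} we prove a statement that contains both. There are mutually orthogonal Hilbert spaces $H_1,\ldots,H_N$ and vectors $g_{s,n}\in\bigoplus_{k\in s}H_k$ such that
\begin{equation}
\ip{g_{s,n}}{g_{s',n'}}=u(s,n)\qquad\text{whenever } s\subset s' \text{ and } n\ge n'. \label{eq:gram}
\end{equation}
Only the Pitman variances involved have to be finite, and no moments are assumed.

Section~\ref{sec:converse} contains the main result, which is the converse. An array that satisfies \eqref{eq:gram} and is additive in $s$ for $n=1$ is a limit of arrays of Pitman variances. The main task is to build populations that reveal prescribed information in $n$ observations and conceal it in $n-1$, simultaneously for all $s$ and $n$.

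In Section~\ref{sec:optimal} we deduce the optimal form of \eqref{eq:kybm}. One special case is the following. Let $\Delta_k$ be $n$ times the variance saved by using the Pitman estimator instead of the sample mean for the population $F_{[N]\setminus\{k\}}$. Then, for $N\ge3$,
\begin{equation}
u([N],n)\ \ge\ \frac1{N-1}\sum_{|s|=N-1}u(s,n)
+\frac{\Big(\sqrt{(N-2)\Delta_1}-\sqrt{\Delta_2+\cdots+\Delta_N}\Big)_+^2}{(N-1)^2}. \label{eq:remainder}
\end{equation}

Section~\ref{sec:small} treats two and three populations, and Section~\ref{sec:iid} the convolution powers of one population. Section~\ref{sec:discuss} comments on the scope of the results.

\subsection{Related literature}

The case $m=1$ of \eqref{eq:kybm} is due to Kagan \cite{Kag02}; see also Kagan and Yu \cite{KY08}. It is a finite sample analog of Stam's inequality \cite{Sta59}, and \eqref{eq:kybm} corresponds in the same way to the Fisher information inequalities of Artstein, Ball, Barthe and Naor \cite{ABBN} and Madiman and Barron \cite{MB07}. The strongest earlier form of \eqref{eq:kybm} that we know is the fractional one,
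\begin{equation}
u([N],n)\ge\sum_s\beta_s\,u(s,n)\qquad\text{if }\beta_s\ge0\text{ and }\sum_{s\ni k}\beta_s=1\text{ for all }k. \label{eq:frac}
\end{equation}
It comes from the work of the authors of \cite{KYBM} on sensor networks; see the account in \cite[Section 5]{Mad08}. The question of describing the whole range of such a set function was posed, for entropy powers, by Madiman and Ghassemi \cite{MG19}.

As in \cite{ABBN,KYBM,MB07}, our direct theorem rests on a projection identity and on Hoeffding's decomposition \cite{Hoe48}. We divide each Hoeffding component equally among its variables, as Owen \cite{Owe14} does in sensitivity analysis.

The converse borrows two devices from cryptography. One is the ``split and mix'' protocol of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS}. Lemma~\ref{lem:mix} is a weak form of their result, and sharper forms are in \cite{GMPV}. The other is secret sharing by one additive splitting for each qualified group, in the manner of Ito, Saito and Nishizeki \cite{ISN} and Benaloh and Leichter \cite{BL}. Encodings whose sum reveals only a prescribed function are studied in general in \cite{HIKR}. In our setting only differences of such sums are seen. Sums that determine their summands, used in Lemmas~\ref{lem:embed} and \ref{lem:cone}, already appear in \cite[Section 3]{KYBM}.

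\section{Convolving samples of different sizes}
\label{sec:gram}

Order the pairs $p=(s,n)$ by
\[
(s,n)\preceq(s',n')\quad\Longleftrightarrow\quad s\subset s'\ \text{ and }\ n\ge n'.
\]
Throughout, $\cP$ is a finite set of pairs that has a greatest element $([N],n_0)$ and, if $n_0=1$, contains all the pairs $(s,1)$. The main example is the set of all pairs with $n\le M$. The set of all pairs with a given $n$ is another.

Let $\Gamma(\cP)$ be the set of arrays $u:\cP\to\R$ with the following two properties.
\begin{enumerate}
\item[(i)] If $n_0=1$, then $u(s,1)=\sum_{k\in s}u(\{k\},1)$ for all $s$.
\item[(ii)] There are a real Hilbert space $H=H_1\oplus\cdots\oplus H_N$ and vectors $g_{s,n}\in H_s=\bigoplus_{k\in s}H_k$, $(s,n)\in\cP$, such that $\ip{g_p}{g_{p'}}=u(p)$ whenever $p\preceq p'$.
\end{enumerate}
The spaces can always be taken finite dimensional. We write $P_k$ and $P_s$ for the projections on $H_k$ and $H_s$, and $e=g_{[N],n_0}$. If $n_0=1$, then (ii) gives $\|P_ke\|^2=u(\{k\},1)+\|P_ke-g_{\{k\},1}\|^2$. Summing over $k$ and using (i) shows that $P_ke=g_{\{k\},1}$, so
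\begin{equation}
\|P_se\|^2=u(s,1). \label{eq:level1}
\end{equation}

\begin{theorem}\label{thm:gram}
For any populations with $\var(t_{[N],n_0})<\infty$, the array $u(s,n)=n\var(t_{s,n})$, $(s,n)\in\cP$, is finite and belongs to $\Gamma(\cP)$.
\end{theorem}

\begin{proof}
Property (i) is the additivity of the variance. For (ii), take an array of independent variables $x_{kj}\sim F_k$, with rows $k\in[N]$ and columns $j\ge1$. Evaluate $t_{s,n}$ at the sample $x_{sj}=\sum_{k\in s}x_{kj}$, $j\le n$.

Suppose that $(s,n)\preceq(s',n')$ and $\var(t_{s',n'})<\infty$. For almost every value of the rows in $s'\setminus s$, the statistic $t_{s',n'}$ is a square integrable equivariant function $\tau$ of $(x_{s1},\ldots,x_{sn})$. Hence $\var(t_{s,n})<\infty$, and \eqref{eq:pitman} gives $E(t_{s,n}\tau)=\var(t_{s,n})$. Averaging over those rows, we get
\begin{equation}
E(t_{s,n}\,t_{s',n'})=\var(t_{s,n}). \label{eq:cov}
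\end{equation}
In particular $u$ is finite on $\cP$.

Next take the Hoeffding decomposition with respect to the columns,
\[
t_{s,n}=\sum_{\emptyset\ne I\subset[n]}t_{s,n}^I,\qquad
t^I_{s,n}=\sum_{I'\subset I}(-1)^{|I\setminus I'|}E(t_{s,n}\mid\text{columns in }I').
\]
Components with different $I$ are orthogonal, even if they come from different estimators. Each $t^I_{s,n}$ has mean zero and depends only on the rows in $s$. Define
\[
g_{s,n}=n\sum_{I\subset[n],\ 1\in I}|I|^{-1/2}\,t^I_{s,n}.
\]
Let $(s,n)\preceq(s',n')$. By symmetry, for $I\subset[n']$ the number $c_I=E(t^I_{s,n}t^I_{s',n'})$ depends only on $|I|$. Among the subsets of $[n']$ of size $i$, a fraction $i/n'$ contain $1$. Therefore, by \eqref{eq:cov},
\[
E(g_{s,n}\,g_{s',n'})=nn'\sum_{I\subset[n'],\ 1\in I}\frac{c_I}{|I|}
=n\sum_{\emptyset\neq I\subset[n']}c_I=nE(t_{s,n}t_{s',n'})=u(s,n).
\]

Finally, let $H_k$ consist of the square integrable functions of the first $k$ rows whose conditional mean given the first $k-1$ rows is zero. These spaces are orthogonal. A centered function of the rows in $s$ has martingale difference zero at each $k\notin s$, so $g_{s,n}\in H_s$.
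\end{proof}

Condition (ii) can be written as a family of linear inequalities. Call a symmetric matrix $\Lambda$ indexed by $\cP$ a \emph{test matrix} if $\Lambda_{pp'}=0$ for incomparable $p,p'$ and if, for each $k$, its principal submatrix on $\{(s,n)\in\cP:k\in s\}$ is positive semidefinite.

\begin{corollary}\label{cor:linear}
Under the hypothesis of Theorem~\ref{thm:gram}, every test matrix gives the inequality
\begin{equation}
\sum_{p,p'\ \mathrm{comparable}}\Lambda_{pp'}\,u(\min(p,p'))\ge0. \label{eq:linear}
\end{equation}
Moreover, $\Gamma(\cP)$ is exactly the set of arrays that satisfy (i) and all the inequalities \eqref{eq:linear}. In particular, it is a closed convex cone.
\end{corollary}

\begin{proof}
Let $C$ be the set of arrays $(\ip{g_p}{g_{p'}})$, indexed by the comparable $p,p'$, that arise from arbitrary spaces $H_k$ and vectors $g_{s,n}\in H_s$. Since $\ip{g_p}{g_{p'}}=\sum_k\ip{P_kg_p}{P_kg_{p'}}$, the set $C$ is a linear image of a product of $N$ positive semidefinite cones. It is closed, because the diagonal entries bound all $N$ Gram matrices. Its dual cone is the set of test matrices. Condition (ii) says that $(u(\min(p,p')))\in C$, so the claim follows from the bipolar theorem.
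\end{proof}

The earlier inequalities come from simple test matrices. The quadratic form $(z_{s,n}-z_{s,n+1})^2$ gives \eqref{eq:mono}. The form
\[
z_{[N],n}^2+\sum_s\beta_s\big(z_{s,n}^2-2z_{s,n}z_{[N],n}\big)
\]
restricts on the sets containing $k$ to $\sum_{s\ni k}\beta_s(z_{[N],n}-z_{s,n})^2$. It gives \eqref{eq:frac}, and hence \eqref{eq:kybm}.

\section{Populations with prescribed Pitman variances}
\label{sec:converse}

Let $\cR(\cP)$ be the set of arrays $(n\var(t_{s,n}))_{(s,n)\in\cP}$ obtained from finitely supported $F_1,\ldots,F_N$ on $\R$.

\begin{theorem}\label{thm:converse}
The closure of $\cR(\cP)$ is $\Gamma(\cP)$, and $\cR(\cP)$ contains the relative interior of $\Gamma(\cP)$.
\end{theorem}

We first realize a given $u\in\Gamma(\cP)$ in an auxiliary problem where the statistician receives side information that grows with the sample size. We then encode this information in the residuals of a sample with values in a finite group. Finally we transfer the construction to the real line.

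For square integrable $T$ write
\[
\rho(T\mid W)=E\var(T\mid W)=\inf_fE(T-f(W))^2 .
\]
Thus $\var(t_n)=\rho(x_1\mid\partial x)$ for a population with finite variance. With $T$ understood, say that $W$ \emph{$\varepsilon$-imitates} $W'$ if, from $W$ and independent randomness, one can generate $W''$ so that the laws of $(T,W'')$ and $(T,W')$ are within $\varepsilon$ in total variation.

\begin{lemma}\label{lem:cont}
(a) $|\rho(T\mid W)^{1/2}-\rho(T'\mid W)^{1/2}|\le\|T-T'\|_2$.

(b) If $W$ $\varepsilon$-imitates $W'$, then $\rho(T\mid W)\le\rho(T\mid W')+\omega(\varepsilon)$, where $\omega$ depends only on the law of $T$ and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Part (a) holds because $\rho^{1/2}$ is the distance to a subspace. In (b) we have $\rho(T\mid W)\le\rho(T\mid W'')$. If $|T|\le B$, the infimum may be restricted to $|f|\le B$, so $\rho(T\mid W'')\le\rho(T\mid W')+4B^2\varepsilon$. The general case follows by truncating $T$ and using (a).
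\end{proof}

Let $M\ge2$ bound the sample sizes in $\cP$. A \emph{model} is a family of independent, finitely valued random elements $(T_k,Z_k)$, $k\in[N]$. Here $T_k$ is real, $Z_k=(Z_k^2,\ldots,Z_k^M)$, and each \emph{level} $Z_k^l$ lies in a group $G=\Z_q^d$ with $q\ge N+2$. We take independent copies indexed by $j$. A subscript $s$ always means summation over $k\in s$, as in $T_{sj}=\sum_{k\in s}T_{kj}$. For a sample of size $n$ put
\[
W^-_{s,n}=\big(\partial T_s,\ (Z^l_{sj})_{2\le l\le n,\ j\le n}\big),\qquad
W^+_{s,n}=\big(W^-_{s,n},\ \partial Z_s\big).
\]
Thus the levels up to $n$ are seen in full, and in $W^+$ the residuals of the higher levels are seen as well. For $n=1$ nothing is seen. Imitation will refer to the variable $T_{s1}$.

\begin{lemma}\label{lem:model}
For $u\in\Gamma(\cP)$ and $\varepsilon>0$ there is a model such that, for both signs,
\begin{equation}
|\,n\rho(T_{s1}\mid W^\pm_{s,n})-u(s,n)\,|\le\varepsilon,\qquad(s,n)\in\cP. \label{eq:model}
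\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard Gaussian vector in $H$. For $p=(s',l)\in\cP$ with $l\ge2$, set
\[
\tilde T_k=\ip{\gamma}{P_ke}\quad(k\in[N]),\qquad \tilde Z^p_k=\ip{\gamma}{P_k(e-g_p)}\quad(k\in s').
\]
The families of variables with different $k$ are independent. We regard $\tilde Z^p$ as a coordinate of level $l$. Fix $(s,n)\in\cP$, call $p$ \emph{visible} if $s\subset s'$, and define $\tilde W^\pm$ as above, using only the visible coordinates.

If $p$ is visible and $l\le n$, then $(s,n)\preceq p$, so $\ip{g_{s,n}}{P_s(e-g_p)}=0$. Hence $\ip{\gamma}{g_{s,n}}$ is independent of the family of all such $\tilde Z^p_s$. For $n\ge2$ the pair $(s,n)$ is one of these $p$, and
\[
\tilde T_s=\tilde Z_s^{(s,n)}+\ip{\gamma}{g_{s,n}}.
\]
So the conditional variance of $\tilde T_s$ given this family is $u(s,n)$. For $n=1$ the same holds by \eqref{eq:level1}. The mean of a sample of Gaussian vectors is independent of its residuals, and therefore
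\[
\rho(\tilde T_{s1}\mid\tilde W^\pm)=u(s,n)/n.
\]

We now discretize. For an integer $L$, let $Q(y)=\lfloor L^2y\rfloor$ if $|y|\le L$, and $Q(y)=0$ otherwise. Replace each Gaussian variable $Y$ above by the integer $\hat Y=Q(Y)+\delta$, with its own independent $\delta$ uniform on $[L]$. Take $q>2N(L^3+L)$ and $T_k=L^{-2}\hat T_k$. The level $Z^l_k$ has one coordinate for each $p=(s',l)\in\cP$. That coordinate is $\hat Z^p_k\bmod q$ if $k\in s'$, and an independent uniform element of $\Z_q$ otherwise. Pad the levels with zeros so that they lie in one group.

In a sum over $s$, the coordinates that are not visible are independent noise. The visible ones determine the integers $\hat Z^p_s$. As $L\to\infty$ we have $L^{-2}\hat Y\to Y$ in mean square. Since $E(\tilde T_{s1}\mid\tilde W^-)$ is linear in $\tilde W^-$,
\[
\limsup_{L\to\infty}\rho(\tilde T_{s1}\mid W^-_{s,n})\le u(s,n)/n.
\]

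Apart from independent noise, $W^+_{s,n}$ is a function of the following integers: the $\hat Z^p_{sj}$, $j\le n$, for visible $p$ with $l\le n$; the entries of $\partial\hat Z^p_s$ for the other visible $p$; and the entries of $\partial\hat T_s$. Suppose that all the Gaussian variables are bounded by $L$, an event whose probability tends to one. Then each of these integers has the form
\[
\lfloor L^2w\rfloor+(\text{a signed sum of $\delta$'s})+c,
\]
where $w$ is the corresponding entry of $\tilde W^+$, and $c$ is an integer with $|c|\le N$ determined by the Gaussian variables. Each of the signed sums contains a $\delta$ that occurs in no other. Shifting that $\delta$ by $c$ changes its law by at most $N/L$. Dropping all the $c$'s therefore shows that $\tilde W^+$ $o(1)$-imitates $W^+_{s,n}$ with respect to $\tilde T_{s1}$. By Lemma~\ref{lem:cont}(b),
\[
\liminf_{L\to\infty}\rho(\tilde T_{s1}\mid W^+_{s,n})\ge u(s,n)/n.
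\]
Since $W^+$ contains $W^-$, both risks converge to $u(s,n)/n$. Lemma~\ref{lem:cont}(a) allows us to replace $\tilde T_{s1}$ by $T_{s1}$.
\end{proof}

The next lemma is the split and mix principle of \cite{IKOS}. We include a short proof of the form we need.

\begin{lemma}\label{lem:mix}
Let $z_1,\ldots,z_r$ be elements of a finite abelian group $A$. Split each $z_i$ independently into $K$ shares, uniformly subject to their sum being $z_i$, and list all $rK$ shares in uniformly random order. The law of the list is within $|A|^r2^{-K/2}$, in total variation, of the uniform law on the lists with sum $z_1+\cdots+z_r$.
\end{lemma}

\begin{proof}
The density of the list $a$ with respect to the uniform law on $A^{rK}$ is the average of $\prod_i|A|\,1\{\sum_{\nu\in I_i}a_\nu=z_i\}$ over the ordered partitions $(I_1,\ldots,I_r)$ into blocks of size $K$. Expanded in characters of $A$, it equals
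\[
\sum_{\chi_1,\ldots,\chi_r}\ \prod_i\overline{\chi_i(z_i)}\ \phi_\chi(a),
\qquad \phi_\chi(a)=\operatorname*{average}_{(I_1,\ldots,I_r)}\ \prod_i\prod_{\nu\in I_i}\chi_i(a_\nu).
\]
The terms with $\chi_1=\cdots=\chi_r$ add up to the density of the law in the statement. In any other term, $\phi_\chi$ is the uniform average of an orbit of characters of $A^{rK}$ under permutations of the coordinates. This orbit has at least $\binom{2K}{K}\ge2^K$ elements, so $\|\phi_\chi\|_2\le2^{-K/2}$.
\end{proof}

We can now make the residuals disclose level $l$ exactly when the sample size reaches $l$.

\begin{lemma}\label{lem:encode}
Given a model and $\varepsilon>0$, there is a randomized map $Z\mapsto Y\in\Z_q^{d'}$ with the following property. Apply it independently to all the $Z_{kj}$, and let $V_{s,n}=(\partial T_s,\partial Y_s)$. Then, for all $s$ and all $n\le M$, $V_{s,n}$ $\varepsilon$-imitates $W^-_{s,n}$, and $W^+_{s,n}$ $\varepsilon$-imitates $V_{s,n}$.
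\end{lemma}

\begin{proof}
The map has integer parameters $J,K,L$, which are chosen large in this order. It starts by drawing a \emph{type} $\pi$ uniformly from $[J]$. For $3\le l\le M$, $a\in[l]$ and $z\in G$, put
\[
B_l=\{y\in G^l:y_1+\cdots+y_l=0\},\qquad C_a(z)=\{y\in B_l: y_a=z\,1\{a=1\}\}.
\]
The output $Y$ consists of the following blocks, which are independent given $(Z,\pi)$.
\begin{itemize}
\item For each $l\in\{3,\ldots,M\}$ and each map $\mu:[J]\to[l]$, there is a block $Y^{l,\mu}$, uniform on $C_{\mu(\pi)}(Z^l)$.
\item Let $Z'\in A=G\times\Z_q^J$ consist of $Z^2$ and the indicator vector of $\pi$. Split $Z'$ into $K$ shares as in Lemma~\ref{lem:mix}, and give each share an independent uniform tag from $[L]$. The block $Y^0\in\Z_q^{A\times[L]}$ counts the occurrences of each tagged share.
\end{itemize}
Since $q>N$, the sum $Z'_{sj}$ determines $Z^2_{sj}$ and the set of types $\{\pi_{kj}:k\in s\}$.

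A sum of independent uniform elements of cosets is uniform on the sum of the cosets. We have $C_a(z)+C_a(z')=C_a(z+z')$. For $a\ne b$ we have $C_a(z)+C_b(z')=B_l$, because two coordinates of an element of $B_l$ can be prescribed freely when $l\ge3$. For given $l$ and $\mu$, say that observation $j$ \emph{occupies} $a$ if $\mu(\pi_{kj})=a$ for all $k\in s$. Conditionally on all the $(T_{kj},Z_{kj},\pi_{kj})$, the blocks of the $Y_{sj}$ are independent, and
\begin{equation}
Y^{l,\mu}_{sj}\ \text{ is uniform on }\
\begin{cases}C_a(Z^l_{sj})&\text{if $j$ occupies $a$},\\ B_l&\text{if $j$ occupies nothing.}\end{cases}
\label{eq:cosets}
\end{equation}
There is nothing to prove for $n=1$, so let $n\ge2$.

\emph{Recovering $W^-$ from $V$.} With probability at least $1-\varepsilon$, all the types are distinct and all the tags are distinct. In that case the tagged shares of observation $j$ are the places where $Y^0_{sj}-Y^0_{sj'}$ equals $1$, for any $j'\neq j$. Adding these shares gives $Z'_{sj}$. Next let $3\le l\le n$, and choose distinct observations $j_1=j,j_2,\ldots,j_l$. Their sets of types are known and disjoint, so we can select $\mu$ for which $j_a$ occupies $a$ for every $a$. By \eqref{eq:cosets} and the definition of $B_l$,
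\[
\sum_{a=1}^l\big(Y^{l,\mu}_{sj_a}-Y^{l,\mu}_{sj_1}\big)_a=Z^l_{sj}.
\]
The left side is a function of the residuals.

\emph{Generating $V$ from $W^+$.} The types are independent of the model, so we may draw them ourselves. We then know every $Z'_{sj}$. By Lemma~\ref{lem:mix} we can generate the blocks $Y^0_{sj}$ with total error at most $M|A|^N2^{-K/2}$. For $l\le n$, the blocks $Y^{l,\mu}_{sj}$ are generated exactly from \eqref{eq:cosets}.

Let $l>n$, and fix $\mu$. If position $1$ is unoccupied, \eqref{eq:cosets} does not involve $Z^l$. Otherwise some $b\ne1$ is unoccupied. Let $y\in B_l$ have $y_1=Z^l_{s1}$, $y_b=-Z^l_{s1}$, and all other coordinates zero. Subtracting $y$ from every $Y^{l,\mu}_{sj}$ does not change the residuals. It turns $C_1(Z^l_{sj})$ into $C_1(Z^l_{sj}-Z^l_{s1})$, and it preserves all the other sets that occur in \eqref{eq:cosets}. Hence $\partial Y^{l,\mu}_s$ can be generated exactly from the types and $\partial Z^l_s$.
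\end{proof}

\begin{lemma}\label{lem:embed}
Let $(T_k,Y_k)\in\R\times\Z_q^{d'}$, $k\in[N]$, be independent and finitely valued, and let $\varepsilon>0$. There is a randomized map $(T,Y)\mapsto X\in\R$, the same for all $k$, such that the $X_k$ are finitely valued and
\[
|\rho(X_{s1}\mid\partial X_s)-\rho(T_{s1}\mid\partial T_s,\partial Y_s)|\le\varepsilon\qquad\text{for all $s$ and all } n\le M.
\]
\end{lemma}

\begin{proof}
Write $y^\circ$ for the representative of $y$ in $\{0,\ldots,q-1\}^{d'}$. Let $S=Y^\circ+qU$, with $U$ independent and uniform on $[L]^{d'}$. Then $\partial S_s$ determines $\partial Y_s$. Conversely, for $2\le j\le n$,
\[
S_{sj}-S_{s1}=(Y_{sj}-Y_{s1})^\circ+q\,(U_{sj}-U_{s1}+c_j),
\]
where the integer vector $c_j$ depends only on the $Y$'s and has entries of modulus at most $N$. Dropping the $c_j$ changes the conditional law by at most $Md'N/L$. By Lemma~\ref{lem:cont}(b) we can fix $L$ so that $\rho(T_{s1}\mid\partial T_s,\partial S_s)$ is within $\varepsilon/2$ of $\rho(T_{s1}\mid\partial T_s,\partial Y_s)$.

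Put $X=T+\ip{\alpha}{S}$ with $\alpha\in\R^{d'}$. If $\alpha$ avoids finitely many affine hyperplanes, then $\partial X_s$ and $(\partial T_s,\partial S_s)$ determine each other. Take such an $\alpha$ small enough, and apply Lemma~\ref{lem:cont}(a).
\end{proof}

\begin{lemma}\label{lem:cone}
The set $\cR(\cP)$ is a convex cone. So is its subset obtained from identical populations.
\end{lemma}

\begin{proof}
Rescaling the variables multiplies the array by any nonnegative constant. Let $(X_k)$ realize $u$, and let $(X'_k)$ and $(X''_k)$ both realize $u'$, all the variables being independent. Consider $X_k+\lambda X'_k+\mu X''_k$ with $\lambda^2+\mu^2=1$. Unless $(\lambda,\mu)$ lies on one of finitely many lines, the residuals of each subset sum determine the triple $(\partial X_s,\partial X'_s,\partial X''_s)$. Finitely many lines do not cover the circle. For a point off these lines the conditional variances add, and the new array is $u+\lambda^2u'+\mu^2u'=u+u'$. The construction keeps identical populations identical.
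\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:gram} and Corollary~\ref{cor:linear}, $\cR(\cP)$ lies in the closed set $\Gamma(\cP)$. Given $u\in\Gamma(\cP)$, take a model satisfying \eqref{eq:model}. By Lemmas~\ref{lem:encode} and \ref{lem:cont}(b), it can be encoded so that
\[
\rho(T_{s1}\mid W^+_{s,n})-\varepsilon\ \le\ \rho(T_{s1}\mid\partial T_s,\partial Y_s)\ \le\ \rho(T_{s1}\mid W^-_{s,n})+\varepsilon .
\]
Lemma~\ref{lem:embed} then gives finitely supported populations with $|n\var(t_{s,n})-u(s,n)|\le(2M+1)\varepsilon$ on $\cP$. Thus $\cR(\cP)$ is dense in $\Gamma(\cP)$. It is convex by Lemma~\ref{lem:cone}, and a convex set in finite dimensions contains the relative interior of its closure.
\end{proof}

\section{The optimal form of the convolution inequality}
\label{sec:optimal}

Fix $n\ge2$, and let the populations have variances $0<\sigma_k^2<\infty$. Put $\sigma_s^2=\sum_{k\in s}\sigma_k^2$, $\sigma^2=\sigma^2_{[N]}$, and
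\[
\Delta(s)=\sigma_s^2-n\var(t_{s,n}).
\]
Let $\cG$ be a family of nonempty proper subsets of $[N]$. For real numbers $c_s$ and nonnegative numbers $w_s$, $s\in\cG$, write
\[
\bar c_k=1-\sum_{s\ni k}c_s,\qquad \bar w_k=1-\sum_{s\ni k}w_s .
\]
Call $(c,w)$ \emph{admissible} if all $\bar w_k\ge0$, if $c_s=0$ whenever $w_s=0$, and if $\bar c_k=0$ whenever $\bar w_k=0$. Terms $0/0$ are omitted below.

\begin{theorem}\label{thm:optimal}
For every admissible $(c,w)$,
\begin{equation}
n\var(t_{[N],n})\ \ge\ \sigma^2-\sum_{s\in\cG}\frac{c_s^2}{w_s}\,\Delta(s)-\sum_{k=1}^N\frac{\bar c_k^2}{\bar w_k}\,\sigma_k^2 . \label{eq:optimal}
\end{equation}
Suppose that no member of $\cG$ contains another. Prescribe any values $\sigma_k^2>0$ and $\Delta(s)\in(0,\sigma_s^2]$, $s\in\cG$. Then there are finitely supported populations for which these quantities converge to the prescribed values, while $n\var(t_{[N],n})$ converges to the maximum of the right side of \eqref{eq:optimal} over the admissible $(c,w)$.
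\end{theorem}

\begin{proof}
Let $\cP$ consist of all the pairs $(s,1)$ and the pairs $(s,n)$ with $s\in\cG\cup\{[N]\}$. Take vectors as in Theorem~\ref{thm:gram}, and put
\[
h=e-g_{[N],n},\qquad \xi_k=\ip{P_ke}{h},\qquad \eta_k=\|P_kh\|^2 .
\]
By (ii), $\sum_k\xi_k=\sum_k\eta_k=\Delta([N])$. For $s\in\cG$ we have $\ip{g_{s,n}}{h}=0$, and \eqref{eq:level1} gives $\|P_se-g_{s,n}\|^2=\Delta(s)$. With $\xi_s$ and $\eta_s$ denoting sums over $s$, the Cauchy--Schwarz inequality yields
\begin{equation}
\xi_s^2\le\Delta(s)\,\eta_s\quad(s\in\cG),\qquad \xi_k^2\le\sigma_k^2\,\eta_k\quad(k\in[N]). \label{eq:constraints}
\end{equation}
Hence $2c_s\xi_s-w_s\eta_s\le c_s^2\Delta(s)/w_s$ and $2\bar c_k\xi_k-\bar w_k\eta_k\le\bar c_k^2\sigma_k^2/\bar w_k$. The left sides add up to $2\sum_k\xi_k-\sum_k\eta_k=\Delta([N])$, which proves \eqref{eq:optimal}.

For the second part, use the prescribed values in \eqref{eq:constraints}, and maximize $2\sum_k\xi_k-\sum_k\eta_k$ under these convex constraints. The maximum is attained, since $|\xi_k|\le\sigma_k\sqrt{\eta_k}$. The constraints are strict at $\xi_k=0$, $\eta_k=1$. So at a maximizer there are Lagrange multipliers $\lambda_s,\bar\lambda_k\ge0$, vanishing on the inactive constraints, with
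\[
\sum_{s\ni k}\lambda_s\xi_s+\bar\lambda_k\xi_k=1,\qquad
\sum_{s\ni k}\lambda_s\Delta(s)+\bar\lambda_k\sigma_k^2=1\qquad(k\in[N]).
\]
Thus $c_s=\lambda_s\xi_s$, $w_s=\lambda_s\Delta(s)$ is admissible. For this choice the right side of \eqref{eq:optimal} is $\sigma^2-D$, where
\[
D=\sum_s\lambda_s\xi_s^2+\sum_k\bar\lambda_k\xi_k^2 .
\]
The first set of equations gives $D=\sum_k\xi_k$. The second, with complementary slackness, gives $D=\sum_k\eta_k$.

We now construct a point of $\Gamma(\cP)$. In $H_k=\R^3$ choose $e_k,h_k$ with $\|e_k\|^2=\sigma_k^2$, $\ip{e_k}{h_k}=\xi_k$ and $\|h_k\|^2=\eta_k$. Put $e=\sum_k e_k$, $h=\sum_k h_k$, $g_{s,1}=P_se$ and $g_{[N],n}=e-h$. Then
\[
\|g_{[N],n}\|^2=\ip{g_{[N],n}}{e}=\sigma^2-D.
\]
For $s\in\cG$, let $f_s$ be the component of $P_se$ orthogonal to $P_sh$. By \eqref{eq:constraints}, $\sigma_s^2-\Delta(s)=r_s\|f_s\|^2$ for some $r_s\in[0,1]$. Choose a unit vector $\nu_s\in H_s$ orthogonal to all the $e_k$ and $h_k$, and put
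\[
g_{s,n}=r_sf_s+\sqrt{r_s(1-r_s)}\,\|f_s\|\,\nu_s .
\]
Then $\ip{g_{s,n}}{h}=0$ and $\|g_{s,n}\|^2=\ip{g_{s,n}}{e}=\sigma_s^2-\Delta(s)$. Since the members of $\cG$ are incomparable, this verifies (ii). By Theorem~\ref{thm:converse} the resulting array is a limit of arrays in $\cR(\cP)$. It therefore satisfies \eqref{eq:optimal} for all admissible $(c,w)$, so $\sigma^2-D$ is the maximum of the right side.
\end{proof}

The choice $c=w=\beta$ in \eqref{eq:optimal} gives \eqref{eq:frac}. The gain comes from letting $c$ differ from $w$ and take negative values. We can say exactly when \eqref{eq:kybm} is improved.

\begin{corollary}
Let $\cG$ consist of the sets of size $m<N$, and let $0<\Delta(s)\le\sigma_s^2$. The best bound \eqref{eq:optimal} is strictly larger than the bound \eqref{eq:kybm}, except when there are numbers $\xi_k\in[0,\sigma_k^2]$ with $\Delta(s)=\sum_{k\in s}\xi_k$ for all $s\in\cG$. For $2\le m\le N-2$ the exceptional data form a set of measure zero.
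\end{corollary}

\begin{proof}
Put $r=\binom{N-1}{m-1}$. The bound \eqref{eq:kybm} is $\sigma^2-r^{-1}\sum_s\Delta(s)$. The best bound \eqref{eq:optimal} is $\sigma^2-D$, where $D$ is the maximum of $r^{-1}\sum_s(2\xi_s-\eta_s)$ under \eqref{eq:constraints}. These constraints give $2\xi_s-\eta_s\le\Delta(s)$, with equality only if $\xi_s=\eta_s=\Delta(s)$. The indicators of the $m$-sets span $\R^N$. So the two bounds agree exactly when there is a feasible point with $\xi=\eta$ and $\xi_s=\Delta(s)$ for all $s$, which is the stated condition. For $2\le m\le N-2$ we have $\binom Nm>N$, which gives the last claim.
\end{proof}

\begin{corollary}
Inequality \eqref{eq:remainder} holds, with $\Delta_k=\Delta([N]\setminus\{k\})$.
\end{corollary}

\begin{proof}
Let $B=\Delta_2+\cdots+\Delta_N$. By \eqref{eq:kybm} we may assume that $B<(N-2)\Delta_1$. Take $c_s=1/(N-1)$ for all sets of size $N-1$. Take $w_s=1-\lambda$ for $s=[N]\setminus\{1\}$, and $w_s=\lambda/(N-2)$ for the others. This is admissible if $0<\lambda/(1-\lambda)\le N-2$. Let $\lambda/(1-\lambda)$ tend to $\sqrt{(N-2)B/\Delta_1}$. Then \eqref{eq:optimal} gives
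\[
\Delta([N])\le\frac{\big(\sqrt{\Delta_1}+\sqrt{(N-2)B}\big)^2}{(N-1)^2}
=\frac{\Delta_1+B}{N-1}-\frac{\big(\sqrt{(N-2)\Delta_1}-\sqrt B\big)^2}{(N-1)^2}. \qedhere
\]
\end{proof}

\section{Two and three populations}
\label{sec:small}

In this section we write $12$ for $\{1,2\}$, and so on. For two populations nothing can be added to the known inequalities.

\begin{corollary}
Let $(a_n)$, $(b_n)$, $(c_n)$, $n\le M$, be nonnegative nonincreasing sequences with $c_1=a_1+b_1$ and $c_n\ge a_n+b_n$. Then they are simultaneous limits of $u(1,n)$, $u(2,n)$, $u(12,n)$ for finitely supported $F_1,F_2$.
\end{corollary}

\begin{proof}
Put $\alpha_1=a_1$ and $\beta_1=b_1$. Since $a_n+b_n\le c_n\le c_{n-1}$, we can choose successively $\alpha_n\in[a_n,\alpha_{n-1}]$ and $\beta_n\in[b_n,\beta_{n-1}]$ with $\alpha_n+\beta_n=c_n$. Let $H_1$ and $H_2$ be copies of $L^2(0,\infty)$, and let $v(x,y)=(1_{[0,x]},1_{[0,y]})\in H_1\oplus H_2$. The vectors $g_{1,n}=v(a_n,0)$, $g_{2,n}=v(0,b_n)$ and $g_{12,n}=v(\alpha_n,\beta_n)$ satisfy (ii). Apply Theorem~\ref{thm:converse}.
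\end{proof}

With three populations, different sample sizes interact.

\begin{corollary}\label{cor:three}
Let $n'<n$ and $u(123,n')<\infty$. Put
\[
a=u(1,n'),\quad b=u(12,n),\quad c=u(23,n),\quad U=u(12,n'),\quad U'=u(123,n).
\]
Suppose that $a,b,c>0$ and that
\[
\alpha=\frac{\sqrt{ab}-\sqrt{(U-a)(U-b)}}{U},\qquad
\beta=\frac{\sqrt{bc}-\sqrt{(U'-b)(U'-c)}}{U'}
\]
are nonnegative. Then
\[
\big(u(123,n')-a-c\big)\,(1-\alpha^2-\beta^2)\ \ge\ \big(\alpha\sqrt a+\beta\sqrt c-\sqrt b\big)_+^2 .
\]
\end{corollary}

\begin{proof}
Let $f_1,f_2,f_3$ be the unit vectors along $g_{1,n'}$, $g_{12,n}$, $g_{23,n}$. Then $f_1\perp f_3$. The components of $f_1$ and $f_2$ along $g_{12,n'}$ are $\sqrt{a/U}$ and $\sqrt{b/U}$, so $\alpha'=\ip{f_1}{f_2}\ge\alpha$. In the same way, $g_{123,n}$ shows that $\beta'=\ip{f_2}{f_3}\ge\beta$. The vector $e=g_{123,n'}$ has inner products $\sqrt a,\sqrt b,\sqrt c$ with $f_1,f_2,f_3$. Apply the Cauchy--Schwarz inequality to the components of $e$ and $f_2$ orthogonal to $f_1$ and $f_3$:
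\[
\big(u(123,n')-a-c\big)(1-\alpha'^2-\beta'^2)\ge\big(\alpha'\sqrt a+\beta'\sqrt c-\sqrt b\big)^2 .
\]
Both factors on the left are nonnegative, and the claim follows.
\end{proof}

For example, let $2\le n'<n$ and $4-2\sqrt2<w<4/3$, and consider the array
\[
\begin{array}{c|ccccccc}
s&1&2&3&12&13&23&123\\ \hline
u(s,n')&1&0&0&w&1&1&z\\
u(s,n)&0&0&0&1&0&1&w
\end{array}
\]
For $z=2$ it satisfies \eqref{eq:mono}, and each row satisfies every inequality that is valid at a single sample size. Indeed, the nonzero entries of the first row are represented, in order, by $v(1,0)$, $v(1,w-1)$, $v(1,0)$, $v(0,1)$, $v(1,1)$. Those of the second row are represented by $v(0,1)$, $v(0,1)$, $v(0,w)$. Yet Corollary~\ref{cor:three}, with $\alpha=\beta=2/w-1$, forces
\begin{equation}
z\ \ge\ 2+\frac{(4-3w)^2}{8w-w^2-8}, \label{eq:blowup}
\end{equation}
and the right side tends to infinity as $w\downarrow4-2\sqrt2$.

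The bound \eqref{eq:blowup} is sharp. Take orthonormal $f_1,\nu\in H_1$ and a unit vector $f_3\in H_2$, and let $f_2=\alpha(f_1+f_3)+\sqrt{1-2\alpha^2}\,\nu$. Put
\[
g_{1,n'}=g_{13,n'}=f_1,\quad g_{12,n}=f_2,\quad g_{23,n}=g_{23,n'}=f_3,\quad
g_{12,n'}=\frac{f_1+f_2}{1+\alpha},\quad g_{123,n}=\frac{f_2+f_3}{1+\alpha}.
\]
Let $e$ be the vector in the span of $f_1,f_2,f_3$ whose inner product with each of them is $1$, and let the remaining vectors be zero. These vectors satisfy (ii), with equality in \eqref{eq:blowup}.

\section{Convolution powers of one population}
\label{sec:iid}

Let $t_n^{*k}$ be the Pitman estimator from a sample of size $n$ from the $k$-fold convolution of a distribution $F$ with finite variance, and put
\[
a(k,n)=\frac nk\var(t_n^{*k}),\qquad k\le N,\ n\le M.
\]
By \eqref{eq:kybm} and \eqref{eq:mono}, this array is nondecreasing in $k$ and nonincreasing in $n$. Also $a(k,1)$ does not depend on $k$. There are no further inequalities.

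\begin{theorem}\label{thm:iid}
Every nonnegative array with these three properties is a limit of arrays $a(k,n)$ of finitely supported distributions $F$. It is attained exactly if it is positive, strictly decreasing in $n$, and strictly increasing in $k$ for $n\ge2$.
\end{theorem}

\begin{proof}
The attainable arrays form a convex cone by Lemma~\ref{lem:cone}. The arrays in the second claim lie in the relative interior of the cone described in the first, so it suffices to prove the first claim. By decomposing into level sets, we reduce to the arrays
\[
a(k,n)=1\{k\ge\kappa(n)\},\qquad 1=\kappa(1)\le\kappa(2)\le\cdots\le\kappa(M)\le N+1 .
\]
The maps in Lemmas~\ref{lem:encode} and \ref{lem:embed} are the same for all summands. It is therefore enough to find an identically distributed model that satisfies \eqref{eq:model} for $u(s,n)=|s|\,a(|s|,n)$.

Let $T=L^{-2}\hat T$ be a standard Gaussian variable discretized as in Lemma~\ref{lem:model}, with $q$ as there. That proof, with no $Z$ coordinates, shows that $n\rho(T_{s1}\mid\partial T_s)\to|s|$ as $L\to\infty$. Fix a large $L$. Draw an independent label $\iota$ uniformly from $[R]$, where $R\ge N$. The level $Z^l$ has one coordinate for each $I\subset[R]$ of size $\kappa(l)-1$. That coordinate equals $\hat T\bmod q$ if $\iota\in I$, and is independent and uniform otherwise. The level $Z^2$ also contains the indicator vector of $\iota$. Given the labels, coordinate $I$ of $Z^l_{sj}$ equals $\hat T_{sj}\bmod q$ if $I$ contains all the labels of observation $j$, and is independent uniform noise otherwise.

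Suppose that $|s|<\kappa(n)$, so that $n\ge2$. Level $2$ shows the labels of the first observation, and some set $I$ at level $n$ contains them all. Hence $W^\pm_{s,n}$ determine $T_{s1}$, and both risks are zero.

Suppose that $|s|\ge\kappa(n)$. With probability tending to one as $R\to\infty$, all the labels are distinct. Then every coordinate $I$ at a level $l\le n$ is noise, since $|I|<|s|$. At a higher level, subtracting $\hat T_{s1}$ from coordinate $I$ of every observation shows that its residuals can be generated from the labels and $\partial T_s$. Thus $\partial T_s$ $o(1)$-imitates $W^+_{s,n}$. Since $W^\pm_{s,n}$ contain $\partial T_s$, both risks tend to $\rho(T_{s1}\mid\partial T_s)$.
\end{proof}

In particular, no convexity or concavity property in $k$ or in $n$ can be added to the two monotonicity theorems of \cite{KYBM}.

\section{Discussion}
\label{sec:discuss}

Requiring smooth positive densities does not change the closure in Theorem~\ref{thm:converse}. Convolve each finitely supported $F_k$ with a Gaussian law of small variance. By \eqref{eq:cov}, the Pitman variances do not decrease. The original estimators can be written as $x_1-\phi(\partial x)$ with $\phi$ bounded and continuous, so their risks converge to the original ones as the added variance tends to zero.

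The closure cannot be omitted. For $N=1$ the sequence $(1,1,1,\frac12)$ lies in $\Gamma$. But $3\var(t_3)=\var(t_1)$ makes the Pitman estimator from three observations equal to the sample mean, up to a constant. By the theorem of Kagan, Linnik and Rao \cite{KLR} the population is then Gaussian, and the sequence is constant. We have not determined which boundary points of $\Gamma$ are attained.

Our populations depend on the largest sample size $M$, so the results do not say which infinite arrays are realized by a single family of populations. They also have fine structure at very small scales. It would be interesting to know what further inequalities hold under a shape constraint such as log-concavity.

\end{document}
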